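\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\unit{\mathbf{1}}
\def\Pres{\mathcal{P}}
\def\Bord{\mathcal{B}}
\def\sVect{\mathrm{sVect}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum Invariants of $4$-Manifolds and\\ the Euler Characteristics of Floer Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invariants of closed oriented smooth $4$-manifolds, in characteristic zero, which are multiplicative under connected sum and whose gluing matrix along $\#^{2n}(S^1\times S^2)$ has rank less than $n!$ for some $n$. The rank condition holds for finite state sums and for Floer-type theories with a K\"unneth formula. No semisimplicity, unitarity or extension to a topological quantum field theory is assumed. We classify the restrictions of these invariants to boundaries of $5$-dimensional $2$-handlebodies. Each restriction is a count of homomorphisms to a finite group, multiplied either by an Euler characteristic factor or by a power of $|H_1|$ supported on rational homology spheres. In particular, such an invariant vanishes on $S^2\times S^2$ if and only if it vanishes on $S^1\times S^3$, and if it vanishes on neither then it cannot detect exotic smooth structures. We also determine exactly which invariants of $3$-manifolds $Y$ are Euler characteristics of functorial homology theories with a K\"unneth formula: they are the functions $|H_1(Y)|^v\,|\Hom(\pi_1Y,G)|$, with $v$ even and $G$ a finite group.
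\end{abstract}

\section{Introduction}

Atiyah's axioms for a topological quantum field theory (TQFT) \cite{Atiyah} express the idea that an invariant of manifolds should be computable by cutting and linear algebra. In dimension four this idea has been realized in two ways. Throughout the paper manifolds are smooth, compact and oriented, and $k$ is an algebraically closed field of characteristic zero.

The first way is algebraic. Crane, Kauffman and Yetter obtained state sums from ribbon fusion categories \cite{CKY}. Cui generalized them to $G$-crossed braided categories \cite{Cui}, and Douglas and Reutter to spherical fusion $2$-categories \cite{DR}. There are further constructions from Hopf algebras \cite{CCC} and from non-semisimple ribbon categories \cite{CGHP}. The second way is Floer theory. The hat version of Heegaard Floer homology and framed instanton homology take connected sums, rather than disjoint unions, to tensor products. Their constructions have little in common, yet both have Euler characteristic $|H_1(Y)|$ \cite{OS,Scaduto}.

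The first open question in \cite{Cui} asks what intrinsic information a state sum invariant carries, and whether it can see smooth structure. It is pointed out there that a multiplicative invariant which is nonzero on $\CP^2$ and $\overline{\CP}^2$ cannot do so (see \cite{KPT}). By a theorem of Gompf \cite{Gompf}, the same is true of one which is nonzero on $S^2\times S^2$. Reutter proved that the value on $S^2\times S^2$ is nonzero for every indecomposable TQFT whose algebras $Z(S^3)$ and $Z(S^2\times S^1)$ are semisimple \cite{Reutter}. This extended earlier work on unitary theories \cite{FKNSWW}, and it was developed further in \cite{RSP}. (For non-orientable manifolds the picture is different; see \cite{RSP,Hoehn}.) These theorems leave room for non-semisimple input, for invariants which do not come from a TQFT, and for Floer theories.

Our purpose is to treat all of these at once. Let $I$ be a $k$-valued invariant of closed connected $4$-manifolds which is multiplicative under connected sum. We say that $I$ has \emph{moderate growth} if, for some $n$, the matrix of its values on all gluings along $\#^{2n}(S^1\times S^2)$ has rank less than $n!$. For a state sum this rank is at most exponential in $n$. By a \emph{double} we mean the boundary of a $5$-dimensional handlebody with handles of index at most two. For a closed manifold $X$ of dimension $3$ or $4$, put
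\[
h(X)=\begin{cases}|H_1(X;\Z)|&\text{if $X$ is a rational homology sphere,}\\ 0&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Main, informal]
On doubles, a multiplicative invariant of moderate growth is a count of homomorphisms to a finite group, multiplied either by $c^{\chi/2-1}$ for some $c\in k^\times$ or by $h^v$ for some even $v>0$. All these possibilities occur.
\end{theorem}

Thus a finite gauge group, which is part of the input in \cite{Cui}, can be recovered from the numbers $I(X)$ alone. The manifolds $S^1\times S^3$ and $S^2\times S^2$ are both doubles, and comparing them gives the following.

\begin{theorem}\label{thm:introB}
A multiplicative invariant of moderate growth vanishes on $S^2\times S^2$ if and only if it vanishes on $S^1\times S^3$. If it vanishes on neither, it depends only on the oriented homeomorphism type.
\end{theorem}

A TQFT with $Z(S^3)=k$ has $Z(S^1\times S^3)=1$. So for theories of moderate growth, Theorem \ref{thm:introB} removes the hypothesis on $Z(S^2\times S^1)$ from Reutter's result on closed manifolds.

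The second family in the main theorem is the one relevant to Floer theory. A \emph{Floer functor} assigns finite dimensional $\Z/2$-graded vector spaces to punctured $3$-manifolds and linear maps to cobordisms, and takes connected sums to tensor products (Definition \ref{def:floer}). We assume no exact triangle and no relation to any differential equation.

\begin{theorem}\label{thm:introC}
An invariant of closed connected $3$-manifolds is the Euler characteristic of a Floer functor if and only if it has the form
\[
Y\longmapsto h(Y)^v\,|\Hom(\pi_1Y,G)|
\]
for a finite group $G$ and an even integer $v\ge0$. Here $0^0=1$.
\end{theorem}

The Euler characteristic of a Floer functor therefore depends only on the fundamental group. Also, it never determines the Casson invariant.

The results stop short of a full answer on smooth structures. For invariants which vanish on $S^1\times S^3$ we obtain only the partial statement in Corollary \ref{cor:hermitian}, and we do not decide whether they can detect exotic pairs in general.

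Several ideas in the proof come from earlier work. We turn $I$ into a tensor category by the universal construction of \cite{BHMV}, applied to group presentations in the spirit of Quinn's theories on $2$-complexes \cite{Quinn}. The combination of such a construction with Deligne's theorem \cite{Deligne} appears, in other settings, in \cite{KOK,Meir}. The argument that nilpotent endomorphisms have trace zero is the symmetric case of one due to Etingof and Penneys \cite{EP}, whose meaning of ``moderate growth'' we follow. The last step is close to the computation of Kuperberg invariants for group algebras and exterior algebras \cite{Kuperberg,LN}. Theorem \ref{thm:introB} is a topological analogue of the Larson--Radford theorem \cite{LR}, and the emergence of a finite group is predicted, for topological phases, in \cite{LKW}.

Section \ref{sec:def} contains the definitions and the description of doubles by presentations. In Section \ref{sec:main} we state the main theorem and draw the consequences for smooth structures. Section \ref{sec:ex} gives examples, and Section \ref{sec:proof} the proof. Floer functors are the subject of Section \ref{sec:floer}, and Section \ref{sec:open} lists some open questions.

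\section{Multiplicative Invariants of Moderate Growth}\label{sec:def}

\subsection{Definition of Moderate Growth}

A \emph{multiplicative invariant} is a $k$-valued function $I$ on oriented diffeomorphism classes of closed connected $4$-manifolds such that $I(S^4)=1$ and $I(X\#X')=I(X)I(X')$. Write $Y_n=\#^n(S^1\times S^2)$.

\begin{definition}
Let $r_I(n)\in\{1,2,\dots,\infty\}$ be the rank of the matrix
\[
\big(I(W\cup_{Y_n}W')\big)_{W,W'},
\]
where $W$ and $W'$ range over connected $4$-manifolds with boundary identified with $Y_n$ and $\overline{Y_n}$, respectively. We say that $I$ has \emph{moderate growth} if $r_I(2n)<n!$ for at least one $n$.
\end{definition}

\subsection{Doubles and Framed Presentations}

A \emph{double} is the boundary of a $5$-manifold with one $0$-handle and otherwise only $1$- and $2$-handles. If $W$ is a $4$-dimensional $2$-handlebody, then $W\cup_\partial\overline W=\partial(W\times[0,1])$ is an example. In particular $X\#\overline X$ is a double whenever $X$ has a handle decomposition without $3$-handles.

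Let $F_a$ be the free group on $a$ generators, and let $\Gamma_a=F_a\times\langle t\rangle$, where $t$ has order two. A \emph{framed presentation} is an expression
\[
P=\langle x_1,\dots,x_a\mid r_1,\dots,r_b\rangle,\qquad r_j\in\Gamma_a .
\]
It determines a $5$-manifold $N(P)$ as follows. Take $N_1=\natural^a(S^1\times D^4)$ with a spin structure $\mathfrak s$. For each $j$, attach a $2$-handle along a circle representing the $F_a$-component of $r_j$. The circle has two framings, and $\mathfrak s$ extends over the handle for exactly one of them. Use that framing if $r_j\in F_a$, and the other one if $r_j\in F_at$. Put $X(P)=\partial N(P)$. Every double arises in this way.

We use three moves on framed presentations.
\begin{enumerate}
\item[(T1)] Replace a relator by its inverse or by a conjugate.
\item[(T2)] Replace $r_j$ by $r_jr_l$, where $l\ne j$.
\item[(T3)] Add or delete a generator $y$ together with a relator $yw^{-1}$, where $y$ occurs neither in $w$ nor in the other relators.
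\end{enumerate}
If $yw^{-1}$ is a relator and $y$ does not occur in $w$, then (T1) and (T2) allow us to substitute $w$ for $y$ in all other relators, and (T3) then deletes $y$. We call this \emph{eliminating} $y$.

For a connected manifold $X$ of dimension at least $3$, let $\Pi(X)$ be the fundamental group of its oriented frame bundle. The nontrivial loop in a fiber gives a central element $t\in\Pi(X)$ with $t^2=1$.

\begin{lemma}\label{lem:thick}
The oriented manifold $X(P)$ depends only on $P$, and it is unchanged by {\rm(T1)--(T3)}. The disjoint union of presentations corresponds to connected sum. Moreover,
\[
\chi(X(P))=2(1-a+b),\qquad \Pi(X(P))=\Gamma_a/\langle\!\langle r_1,\dots,r_b\rangle\!\rangle,
\]
and $H_1(X(P))$ is presented by the matrix $E$ of exponent sums of the $x_i$ in the $r_j$.
\end{lemma}

\begin{proof}
Homotopic collections of circles in the $4$-manifold $\partial N_1$ are isotopic. Twisting a $1$-handle by the nontrivial loop in $SO(4)$ acts trivially on $\pi_1N_1$, and these twists act transitively on spin structures. So $N(P)$ is well defined.

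Move (T1) does not change the handles, and (T3) is the birth or death of a cancelling pair. Move (T2) is a handle slide. The exponents of $t$ add under a slide, because the obstruction to extending $\mathfrak s$ is a homomorphism $H_2(N(P),N_1)\to\Z/2$. Disjoint union gives the boundary connected sum of the $5$-manifolds.

We have $\chi(X(P))=2\chi(N(P))$. The manifold $N(P)$ is built from its boundary with handles of index at least $3$, and $SO(5)/SO(4)=S^4$. Hence $X(P)$ and $N(P)$ have the same $H_1$ and the same $\Pi$. The spin structure identifies $\Pi(N_1)$ with $\Gamma_a$. A $2$-handle kills that lift of its attaching circle which extends over its core. This lift lies in $F_a$ exactly when $\mathfrak s$ extends over the handle, so it is $r_j$.
\end{proof}

\section{The Invariant of a Double}\label{sec:main}

\subsection{The Main Theorem}

Let $G$ be a finite group and $z\in G$ a central element with $z^2=1$. Define
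\[
n_{G,z}(X)=\#\{\rho\in\Hom(\Pi(X),G):\rho(t)=z\}.
\]
If $z=1$, or if $X$ is spin, this is $|\Hom(\pi_1X,G)|$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $I$ be a multiplicative invariant of moderate growth. There is a pair $(G,z)$ as above for which one of the following holds.
\begin{itemize}
\item[\rm(I)] There is $c\in k^\times$ such that $I(X)=c^{\chi(X)/2-1}\,n_{G,z}(X)$ for every double $X$.
\item[\rm(II)] There is an even integer $v>0$ such that $I(X)=h(X)^v\,n_{G,z}(X)$ for every double $X$.
\end{itemize}
\end{theorem}

The proof occupies Section \ref{sec:proof}, and the converse is Proposition \ref{prop:converse}. The three simplest nontrivial presentations give the following values.
\[
\begin{array}{c|c|c|c}
P&X(P)&\text{type (I)}&\text{type (II)}\\ \hline
\langle x\mid\ \rangle&S^1\times S^3&|G|/c&0\\
\langle\ \mid 1\rangle&S^2\times S^2&c&0\\
\langle\ \mid t\rangle&\CP^2\#\overline{\CP}^2&c\text{ if }z=1,\ \ 0\text{ if }z\neq1&0
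\end{array}
\]

\subsection{Smooth Structures}

We use Gompf's theorem \cite{Gompf}: if there is an orientation preserving homeomorphism between closed oriented smooth $4$-manifolds $X$ and $X'$, then $X\#m(S^2\times S^2)$ and $X'\#m(S^2\times S^2)$ are orientation preserving diffeomorphic for some $m$.

\begin{proof}[Proof of Theorem \ref{thm:introB}]
The first claim can be read from the table. For the second, apply $I$ to Gompf's diffeomorphism and cancel $c^m$.
\end{proof}

So a multiplicative invariant which is nonzero on $S^1\times S^3$ and detects an exotic pair must have $r_I(2n)\ge n!$ for every $n$.

\begin{corollary}\label{cor:tqft}
Let $Z$ be a $(3+1)$-TQFT with values in vector spaces or super vector spaces over $k$. Suppose that the total dimension of $Z(Y_{2n})$ is less than $n!$ for some $n$. Then $Z(X\#2(S^1\times S^3))$ depends only on the oriented homeomorphism type of the closed connected manifold $X$. If the algebra $Z(S^3)$ has no nonzero nilpotent elements, the same holds for $Z(X)$.
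\end{corollary}

\begin{proof}
The space $A=Z(S^3)$ is a supercommutative Frobenius algebra with counit $e$. Removing a ball from $X$ gives an even element $[X]\in A$, with $Z(X)=e([X])$ and $[X\#X']=[X][X']$. The element $s=[S^1\times S^3]$ has the property that $e(sa)$ is the supertrace of multiplication by $a$. By nondegeneracy of $e$, it follows that $s$ annihilates the nilradical.

Split $A$ into local factors $A_j$. If the maximal ideal of $A_j$ is nonzero, then $s_j$ annihilates this ideal and so is not a unit. It then lies in the ideal, and $s_j^2=0$. Otherwise $A_j=k$ and $s_j\ne0$. In this case $I_j(X)=[X]_j$ is a multiplicative invariant whose gluing matrix along $Y_{2n}$ factors through $Z(Y_{2n})$. By Theorem \ref{thm:introB} it is a homeomorphism invariant. Both statements follow.
\end{proof}

\begin{corollary}\label{cor:hermitian}
Let $k=\C$, and let $I$ be a multiplicative invariant of moderate growth with $I(\overline X)=\overline{I(X)}$ for all $X$. Suppose that $X$ and $X'$ are orientation preserving homeomorphic, are not rational homology spheres, and have handle decompositions without $3$-handles. Then $I(X)=I(X')$.
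\end{corollary}

\begin{proof}
In type (I) this is Theorem \ref{thm:introB}. In type (II) we have $|I(X)|^2=I(X\#\overline X)=0$, since $X\#\overline X$ is a double with $h=0$. The same applies to $X'$.
\end{proof}

\section{Examples and Variations}\label{sec:ex}

\subsection{State Sums and TQFTs}

Suppose that $I$ is, up to a constant factor, a state sum on ordered triangulations as in \cite{CKY,Cui}. That is, simplices are labeled from a finite set, and the weight of a simplex depends only on the labels of its faces. The manifold $Y_n$ has a triangulation with $O(n)$ simplices, and this extends over every filling. Order the boundary vertices first and sum over interior labels. The gluing matrix then factors through the set of labelings of $Y_n$, so $r_I(n)$ is at most exponential. No property of the weights, other than invariance, enters this bound.

The growth hypothesis of Corollary \ref{cor:tqft} is automatic for ordinary vector spaces. Indeed, $\dim Z(Y_n)=Z(Y_n\times S^1)$ is the counit applied to the $n$-th power of a fixed element in the Frobenius algebra $Z(S^2\times S^1)$. It is therefore a linear recurrence sequence of integers, and it grows at most exponentially.

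\subsection{Finite Gauge Theory and First Homology}

\begin{proposition}\label{prop:converse}
Each function in {\rm(I)} or {\rm(II)} is the restriction to doubles of a multiplicative invariant for which $r_I(n)$ grows at most exponentially.
\end{proposition}

\begin{proof}
Apply van Kampen's theorem to the frame bundle of $W\cup_{Y_n}W'$. The part over $Y_n$ has fundamental group $\Gamma_n$, which has $|G|^n$ homomorphisms to $G$ sending $t$ to $z$. So $n_{G,z}$ has rank at most $|G|^n$, and the case $n=0$ shows that it is multiplicative. The invariant $(\sqrt c)^{\chi-2}$ is multiplicative of rank one. The invariant $h^2$ is multiplicative and has at most exponential rank, by Lemma \ref{lem:floergrowth} and Proposition \ref{prop:abelian} below. Finally, rank is submultiplicative under entrywise products.
\end{proof}

\subsection{Variation: Positive Characteristic}\label{sec:charp}

The assumption on $k$ is needed. Over $\mathbb F_p$, put $I(X)=1$ if $H_2(X;\mathbb F_p)=0$ and $I(X)=0$ otherwise. This invariant is multiplicative, with $I(S^1\times S^3)=1$ and $I(S^2\times S^2)=0$.

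It also has moderate growth. Take homology over $\mathbb F_p$, and let $K,K'\subset H_1(Y_n)$ be the kernels of the maps to $H_1(W)$ and $H_1(W')$. By duality, the corresponding kernels in $H_2(Y_n)$ are their annihilators. The Mayer--Vietoris sequence then shows that $H_2(W\cup W')=0$ exactly when $H_2(Y_n)$ maps onto both $H_2(W)$ and $H_2(W')$, and $K\cap K'=0$. The indicator function of the last condition is
\[
|K\cap K'|=\sum_{u\in H_1(Y_n)}1_K(u)\,1_{K'}(u)\pmod p .
\]
Hence $r_I(n)\le p^n$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We build a tensor category from $I$, map it to super vector spaces, and find a Hopf algebra in it. The invariant of a double then becomes an integral over a finite supergroup.

\subsection{The Category of Presentations}

An \emph{$n$-marked presentation} $(P;w)$ is a framed presentation $P$ together with a list $w=(w_1,\dots,w_n)$ of words in its generators and $t$. Given two of these, let $Q$ be the disjoint union of $P$ and $P'$ with the additional relators $w_i(w_i')^{-1}$, and put
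\[
\big\langle (P;w),(P';w')\big\rangle=I(X(Q)).
\]
This defines a symmetric bilinear form on the vector space spanned by $n$-marked presentations. Let $U_n$ be the quotient by its radical.

\begin{lemma}\label{lem:rank}
$\dim U_n\le r_I(n)$.
\end{lemma}

\begin{proof}
Let $Q'$ be obtained from the disjoint union of $P$ and $P'$ by adding generators $y_1,\dots,y_n$ and relators $y_iw_i^{-1}$ and $y_i(w_i')^{-1}$. Eliminating the $y_i$ gives $Q$.

Let $B=\natural^n(S^1\times D^3)$ with a fixed spin structure, so that $\partial B=Y_n$. We build $N(Q')$ from $B\times[-1,1]$, which carries the generators $y_i$. Attach $1$-handles for the generators of $P$ in the interior of $B\times\{-1\}$, and extend the spin structure over them. The resulting lower face has fundamental group free on the $y_i$ and the generators of $P$. So the $2$-handles for the relators of $P$ and for the $y_iw_i^{-1}$ can be attached in the interior of this face. Do the same for $(P';w')$ on $B\times\{1\}$.

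The hypersurface $\partial B\times\{0\}=Y_n$ now cuts $X(Q')$ into two connected pieces. One depends only on $(P;w)$ and the other only on $(P';w')$. Thus the matrix of our form is made of rows and columns of the matrix defining $r_I(n)$.
\end{proof}

Define a $k$-linear category with objects $H^n$, $n\ge0$, and $\Hom(H^m,H^n)=U_{m+n}$. We write a generating morphism as $(P;u;w)$, where $u$ has length $m$ and $w$ has length $n$. The tensor product is disjoint union, so $H^n=H^{\otimes n}$ and $H^0=\unit$. The composite $(P';u';w')\circ(P;u;w)$ is the disjoint union of $P$ and $P'$, with the additional relators $w_i(u_i')^{-1}$ and the marking $(u;w')$.

These operations respect the radicals. Indeed, pairing $g\circ f$ or $f\otimes g$ with a marked presentation is the same as pairing $f$ with another marked presentation, and likewise for $g$. Markings become parts of relators when we pair. So moves (T1)--(T3) and eliminations do not change a morphism, provided that substitutions are also made in the markings.

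Elimination now gives the remaining axioms of a rigid symmetric monoidal category. The identity of $H$, the evaluation $H^2\to\unit$ and the coevaluation $\unit\to H^2$ are all given by $(\langle y\mid\ \rangle;y,y)$, and the symmetry permutes markings. By multiplicativity $\End(\unit)=k$, and an unmarked presentation $P$ is the scalar $I(X(P))$. The trace pairing $(f,g)\mapsto\Tr(g\circ f)$ is our bilinear form, with the markings suitably ordered. It is therefore nondegenerate.

Let $\Pres$ be obtained from this category by adjoining direct sums and images of idempotents. The trace pairing remains nondegenerate in $\Pres$.

\subsection{A Fiber Functor}

An object $C$ of a $k$-linear idempotent complete symmetric monoidal category is \emph{Schur finite} if $k[S_n]\to\End(C^{\otimes n})$ has a nonzero kernel for some $n$. Equivalently, some Schur functor kills $C$. We need two results of Deligne \cite[1.13 and 0.6]{Deligne}.
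\begin{enumerate}
\item[(D1)] Direct sums and tensor products of Schur finite objects are Schur finite.
\item[(D2)] Suppose that a $k$-linear abelian rigid symmetric monoidal category has $\End(\unit)=k$, is tensor generated by finitely many objects, and has all objects Schur finite. Then it has a $k$-linear symmetric monoidal functor to the category $\sVect$ of finite dimensional super vector spaces and even maps.
\end{enumerate}

\begin{lemma}\label{lem:fiber}
There is a $k$-linear symmetric monoidal functor $\omega\colon\Pres\to\sVect$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank} and moderate growth, $\dim\End(H^{\otimes n})<n!$ for some $n$. So $H$ is Schur finite. Summands of Schur finite objects are clearly Schur finite, so by (D1) every object $C$ of $\Pres$ is Schur finite. Fix $C$, and fix $n$ such that the permutations are linearly dependent in $\End(C^{\otimes n})$.

\emph{Morphism spaces are finite dimensional.} If $f_1,\dots,f_m\in\Hom(\unit,C)$ are independent, nondegeneracy gives $g_j\colon C\to\unit$ with $g_jf_i=\delta_{ij}$. Then $\unit^{\oplus m}$ is a summand of $C$. Since $k[S_n]$ acts faithfully on $(k^m)^{\otimes n}$ when $m\ge n$, we get $m<n$. The general case follows by duality.

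\emph{Nilpotent endomorphisms have trace zero.} Suppose that $f\in\End(C)$ is nilpotent and $\Tr f\ne0$. Replace $f$ by its highest power with nonzero trace, so that $\Tr f^j=0$ for $j\ge2$. For $\sigma\in S_n$, the trace of $\sigma\circ f^{\otimes n}$ is the product of the numbers $\Tr f^j$ over the cycle lengths $j$ of $\sigma$. It is nonzero exactly when $\sigma=1$. So the functionals $\Tr(\tau^{-1}\circ(-)\circ f^{\otimes n})$, for $\tau\in S_n$, show that the permutations are independent. This is a contradiction.

If $f$ lies in the Jacobson radical of $\End(C)$, then every $gf$ is nilpotent, so $f=0$ by nondegeneracy. All endomorphism algebras are therefore semisimple. An additive idempotent complete category with finite dimensional semisimple endomorphism algebras is semisimple abelian \cite[Lemma 2]{Jannsen}. Now (D2) applies.
\end{proof}

\subsection{The Gauge Supergroup}

A homomorphism $\alpha\colon\Gamma_m\to\Gamma_n$ fixing $t$ gives a morphism
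\[
\alpha_*=\big(\langle y_1,\dots,y_n\mid\ \rangle;\ \alpha(y_1),\dots,\alpha(y_m);\ y_1,\dots,y_n\big)\colon H^m\to H^n .
\]
Elimination shows that $\alpha\mapsto\alpha_*$ is a symmetric monoidal functor. Its source has coproducts $\Gamma_m\sqcup\Gamma_n=\Gamma_{m+n}$, and $\Gamma_1$ is a cogroup object there. Hence $H$ is a commutative Hopf algebra in $\Pres$. The product $\mu$ comes from $y_1,y_2\mapsto y$ and the unit $\eta$ from $\Gamma_0\to\Gamma_1$. The coproduct $\Delta$, counit $\epsilon$ and antipode come from $y\mapsto y_1y_2$, $y\mapsto1$ and $y\mapsto y^{-1}$.

Thus $\omega(H)$ is a finite dimensional supercommutative Hopf superalgebra. By Kostant's theorem (\cite{Kostant}; see also \cite[\S2.3]{AEG}), its dual has the form $k[\widetilde G]\ltimes\Lambda V$, for a finite group $\widetilde G$ and a finite dimensional representation $V$ placed in odd degree. In other words,
\[
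\omega(H)=\mathrm{Fun}(\widetilde G)\otimes\Lambda V^*
\]
is the algebra of functions on the supergroup $\mathcal G$ of pairs $(\theta,g)$, where $\theta$ is an odd variable with values in $V$, with the product
\[
(\theta,g)(\theta',g')=(\theta+g\theta',gg').
\]

The homomorphism $\Gamma_1\to\Gamma_0$, $y\mapsto t$, gives an algebra map $\omega(H)\to k$, that is, an element $z\in\widetilde G$. The equations $t^2=1$ and $ty=yt$ show that $z^2=1$ and that $z$ is central in $\mathcal G$. In particular $z$ acts trivially on $V$. Every $\alpha$ is built from the structure maps just listed. So $\omega(\alpha_*)$ is pullback along the word map $\mathcal G^n\to\mathcal G^m$ defined by $\alpha$, with $t$ replaced by $z$.

Two more morphisms are needed:
\[
\lambda=(\langle x\mid\ \rangle;x;\emptyset)\colon H\to\unit,\qquad
\delta=(\langle\ \mid\ \rangle;\emptyset;1)\colon\unit\to H .
\]
Let $v=\dim V$. Fix a basis of $V$, and write $\theta^{\mathrm{top}}$ for the product of the $v$ coordinates of $\theta$. Let $\int d\theta$ extract the coefficient of $\theta^{\mathrm{top}}$, and let $[g=1]$ denote the indicator function of $1\in\widetilde G$.

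\begin{lemma}\label{lem:integral}
The number $v$ is even, and for some $c\in k^\times$,
\[
\omega(\delta)=c\,[g=1]\,\theta^{\mathrm{top}},\qquad
\omega(\lambda)(\varphi)=c^{-1}\sum_{g\in\widetilde G}\int d\theta\ \varphi(\theta,g).
\]
\end{lemma}

\begin{proof}
We claim that in $\Pres$,
\[
\mu\circ(\id\otimes\delta)=\delta\circ\epsilon,\qquad
(\lambda\otimes\id)\circ\Delta=\eta\circ\lambda,\qquad
\lambda\circ\delta=1 .
\]
The two sides of the first equation are $(\langle y\mid y\rangle;y;y)$ and $(\langle\ \mid\ \rangle;1;1)$, which differ by eliminating $y$. The two sides of the second are $(\langle y_1,y_2\mid\ \rangle;y_1y_2;y_2)$ and $(\langle x,y_2\mid\ \rangle;x;y_2)$. One passes between them by introducing $x=y_1y_2$ and eliminating $y_1$. The third equation says $I(S^4)=1$.

By the first equation, $\omega(\delta)$ is annihilated by the augmentation ideal. So it is a multiple of $[g=1]\theta^{\mathrm{top}}$. By the second, $\omega(\lambda)$ is invariant under right translations. Translations by $\widetilde G$ show that it has the form $\varphi\mapsto\sum_g\lambda_0(\varphi(-,g))$. Odd translations show that $\lambda_0$ kills all partial derivatives, so $\lambda_0$ is a multiple of $\int d\theta$. The third equation says that the two multiples are inverse to each other. Finally, $\omega(\delta)$ is a nonzero even vector, so $v$ is even.
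\end{proof}

\subsection{Evaluating a Presentation}

Let $P=\langle x_1,\dots,x_a\mid r_1,\dots,r_b\rangle$, and let $r\colon\Gamma_b\to\Gamma_a$ send the $j$-th generator to $r_j$. By elimination,
\[
I(X(P))=\lambda^{\otimes a}\circ r_*\circ\delta^{\otimes b}.
\]
We compute this scalar after applying $\omega$. Evaluate $r_j$ at $x_i=(\theta_i,g_i)$ and $t=z$. By the formula for the product in $\mathcal G$, the result is
\[
\Big(\sum_iJ_{ji}(g)\theta_i,\ r_j(g)\Big).
\]
Here $g=(g_1,\dots,g_a)$, and $J_{ji}(g)\in\End(V)$ is the Fox derivative with respect to $x_i$ of the $F_a$-component of $r_j$, evaluated at $g$. Lemma \ref{lem:integral} gives
\begin{equation}\label{eq:integral}
I(X(P))=c^{\,b-a}\sum_{\substack{g\in\widetilde G^a\\ r_1(g)=\dots=r_b(g)=1}}\ \int d\theta_1\cdots d\theta_a\ \prod_{j=1}^b\Big(\sum_iJ_{ji}(g)\theta_i\Big)^{\mathrm{top}} .
\end{equation}
No signs arise from the order of the factors, since $v$ is even.

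Suppose that $v=0$. Then each integral is $1$, and by Lemma \ref{lem:thick} the right side of \eqref{eq:integral} is $c^{\chi/2-1}n_{\widetilde G,z}(X(P))$. This is type (I), with $G=\widetilde G$.

Suppose that $v>0$. The integrand is homogeneous of degree $bv$ in $av$ odd variables. So the integral vanishes unless $a=b$. When $a=b$, it is the determinant of the operator $J(g)=(J_{ji}(g))$ on $V^a$. For $u\in V$, the fundamental identity of Fox calculus and the triviality of $z$ on $V$ give
\[
\sum_iJ_{ji}(g)\,(g_i-1)u=(r_j(g)-1)u=0 .
\]
Hence $\det J(g)=0$ unless every $g_i$ lies in
\[
G=\ker\big(\widetilde G\to GL(V)\big).
\]
This subgroup contains $z$. For $g\in G^a$ we have $J(g)=E\otimes\id_V$, with determinant $(\det E)^v$. By Lemma \ref{lem:thick}, $X(P)$ is a rational homology sphere exactly when $a=b$ and $\det E\neq0$, and then $|\det E|=h(X(P))$. So in all cases \eqref{eq:integral} equals $h(X(P))^v\,n_{G,z}(X(P))$. This is type (II), and the proof of Theorem \ref{thm:main} is complete. \qed

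\section{Floer Functors}\label{sec:floer}

\subsection{Constructing an Invariant from a Floer Functor}

Let $\Bord$ be the following category. An object is a connected $3$-manifold $M$ with $\partial M=S^2$. Equivalently, it is the complement $Y^\circ$ of a ball in a closed connected $3$-manifold $Y$. A morphism $M\to M'$ is a connected $4$-manifold $W$ with corners and with
\[
\partial W=\overline M\cup(S^2\times[0,1])\cup M',
\]
up to diffeomorphism relative to the boundary. This is the same as a cobordism between closed $3$-manifolds together with a framed arc joining the base points.

The product $M\otimes M'$ is obtained by replacing two small balls in $D^3$ with $M$ and $M'$. It corresponds to the connected sum of closed manifolds, and its unit is $D^3$. Moving the small balls by translations makes $\Bord$ a symmetric monoidal category. Let $\tau_M$ be the morphism $M\times[0,1]$, with the identification along $S^2\times[0,1]$ changed by a full rotation. Composing with $\tau_M$ changes the framing of the arc.

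\begin{definition}\label{def:floer}
A \emph{Floer functor} is a symmetric monoidal functor $F\colon\Bord\to\sVect$ with $F(\tau_M)=\id$ for all $M$. Its \emph{Euler characteristic} is
\[
\chi_F(Y)=\dim F(Y^\circ)_{\mathrm{even}}-\dim F(Y^\circ)_{\mathrm{odd}} .
\]
\end{definition}

A closed connected $4$-manifold $X$ gives an endomorphism $(D^3\times[0,1])\#X$ of the unit. Let $I_F(X)\in k$ be its image under $F$.

\begin{lemma}\label{lem:floergrowth}
The invariant $I_F$ is multiplicative, and $r_{I_F}(n)\le(\dim F(Y_1^\circ))^n$.
\end{lemma}

\begin{proof}
Composition of endomorphisms of the unit is connected sum. Let $X=W\cup_{Y_n}W'$. We may view $W$ as a morphism $D^3\to Y_n^\circ$ and $W'$ as a morphism $Y_n^\circ\to D^3$. Their composite is $X$ cut open along a $3$-ball, which is $X$ minus a $4$-ball. So $I_F(X)=F(W')F(W)$, and the gluing matrix factors through $F(Y_n^\circ)\cong F(Y_1^\circ)^{\otimes n}$.
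\end{proof}

\begin{lemma}\label{lem:spin}
$\chi_F(Y)=I_F\big(\partial(D^2\times Y^\circ)\big)$.
\end{lemma}

\begin{proof}
Put $M=Y^\circ$. Given a normally framed tangle $T\subset D^3\times[0,1]$, replace its tubular neighborhood $T\times D^3$ by $T\times M$. This turns isotopy classes of framed tangles into morphisms of $\Bord$, compatibly with composition, tensor product and symmetry. The cup and the cap exhibit $\overline M$ as a dual of $M$, and the categorical dimension of $M$ is the image of a framed circle. Since $F$ is symmetric monoidal, it takes this dimension to $\chi_F(Y)$.

A circle in the $4$-ball is unknotted and has two framings. Changing the framing inserts $\tau_M$, so $F$ takes the same value on both. For one of them, the associated closed manifold is $(D^2\times S^2)\cup(S^1\times M)=\partial(D^2\times M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introC}, necessity]
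A genus $g$ Heegaard splitting gives $Y^\circ$ a decomposition with one $0$-handle, $g$ $1$-handles and $g$ $2$-handles. So $X=\partial(D^2\times Y^\circ)$ is a double with $\chi(X)=2$, $\pi_1X=\pi_1Y$ and $h(X)=h(Y)$. It is spin because $Y$ is parallelizable, so $n_{G,z}(X)=|\Hom(\pi_1Y,G)|$. By Lemma \ref{lem:floergrowth}, Theorem \ref{thm:main} applies to $I_F$. Lemma \ref{lem:spin} then gives the formula, with $v=0$ in type (I).
\end{proof}

On integral homology spheres of Heegaard genus two, $\chi_F$ thus takes values in $\{1,\dots,|G|^2\}$. The Casson invariant is unbounded on the Brieskorn spheres $\Sigma(2,3,6m+1)$, which have genus two. So it is not a function of $\chi_F$.

\subsection{Constructing Floer Functors}

For a finite group $G$, let $F_G(M)$ be the even vector space with basis $\Hom(\pi_1M,G)$, where the base point is on $\partial M$. For $W\colon M\to M'$, let $F_G(W)$ send $\rho$ to the sum of the restrictions to $\pi_1M'$ of all extensions of $\rho$ to $\pi_1W$. By van Kampen's theorem this is a Floer functor, with Euler characteristic $|\Hom(\pi_1Y,G)|$.

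To realize $h^2$ we first work up to sign. Let $\sVect^\pm$ be the symmetric monoidal category of finite dimensional super vector spaces and homogeneous linear maps modulo $\pm1$. Put
\[
\mathrm{Sq}(U)=U\otimes U,\qquad \mathrm{Sq}(\pm f)=(\sqrt{-1})^{|f|}\,f\otimes f,
\]
where $|f|\in\{0,1\}$ is the parity. The factor $\sqrt{-1}$ cancels the Koszul sign which appears when two odd maps are composed or tensored. So $\mathrm{Sq}\colon\sVect^\pm\to\sVect$ is a symmetric monoidal functor.

\begin{proposition}\label{prop:abelian}
There is a Floer functor $F_{\mathrm{ab}}$ with $\chi_{F_{\mathrm{ab}}}(Y)=h(Y)^2$ and $I_{F_{\mathrm{ab}}}(X)=h(X)^2$.
\end{proposition}

\begin{proof}
For a manifold $M$, let $T_M=\Hom(H_1(M),U(1))$. This is a compact abelian Lie group, and we give it a translation invariant orientation. Put $F_0(M)=H^*(T_M;k)$, graded by parity.

A morphism $W\colon M\to M'$ gives restriction maps $p\colon T_W\to T_M$ and $q\colon T_W\to T_{M'}$. Let $\beta(W)$ be the rank of its intersection form, and put
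\[
F_0(W)=\begin{cases}\pm\, q_!\,p^*&\text{if }\beta(W)=0,\\0&\text{if }\beta(W)>0.\end{cases}
\]
Here $q_!$ is defined by $\int q_!(\xi)\cup\xi'=\int\xi\cup q^*\xi'$.

We check composition. Let $\widehat W=W\cup(D^3\times[0,1])$ be the associated cobordism of closed $3$-manifolds, and let $d$ be the rank of $H^1(\widehat W)\to H^1(\partial\widehat W)$. Duality gives $b_2(\widehat W)=\beta(W)+b_1(\partial\widehat W)-d$ and $b_3(\widehat W)=1+b_1(W)-d$. Hence
\begin{equation}\label{eq:euler}
\chi(\widehat W)=\beta(W)-2b_1(W)+b_1(M)+b_1(M').
\end{equation}
Let $W'\colon M'\to M''$ have restriction maps $p'$ and $q'$. Let $e$ be the dimension of the cokernel of $H^1(W;\R)\oplus H^1(W';\R)\to H^1(M';\R)$. By Mayer--Vietoris,
\[
T_{W'\circ W}=T_W\times_{T_{M'}}T_{W'},\qquad b_1(W'\circ W)=b_1(W)+b_1(W')-b_1(M')+e .
\]
The left side of \eqref{eq:euler} is additive under composition, so
\[
\beta(W'\circ W)=\beta(W)+\beta(W')+2e .
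\]

If $\beta(W)$ or $\beta(W')$ is positive, both $F_0(W'\circ W)$ and $F_0(W')F_0(W)$ vanish. Assume that both numbers are zero. If $e=0$, the homomorphisms $q$ and $p'$ are transverse, and base change gives $F_0(W'\circ W)=\pm F_0(W')F_0(W)$. The sign is the same on all components, because the fiber product orientation is translation invariant. If $e>0$, then $q(T_W)+p'(T_{W'})$ has positive codimension in $T_{M'}$. A small translation then makes the two images disjoint. So $(p')^*q_!=0$, and again both sides vanish.

Under tensor products, $H_1$ and $\beta$ are additive. By the K\"unneth theorem, $F_0$ is therefore a symmetric monoidal functor to $\sVect^\pm$. It sends $\tau_M$ to the identity. The Euler characteristic of $T_{Y^\circ}$ is $h(Y)$. A closed manifold $X$ with $b_2(X)>0$ is sent to $0$, and any other to $\pm\int_{T_X}1$, so in all cases to $\pm h(X)$. Take $F_{\mathrm{ab}}=\mathrm{Sq}\circ F_0$.
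\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introC}, sufficiency]
Take $F_{\mathrm{ab}}^{\otimes v/2}\otimes F_G$.
\end{proof}

\begin{remark}
In gauge theory, cobordism maps are often homogeneous of either parity and defined up to sign until a homology orientation is chosen. Suppose that $F\colon\Bord\to\sVect^\pm$ is a symmetric monoidal functor which kills the twists $\tau_M$. Applying Theorem \ref{thm:introC} to $\mathrm{Sq}\circ F$ gives $\chi_F(Y)^2=h(Y)^v|\Hom(\pi_1Y,G)|$. The Euler characteristics computed in \cite{OS,Scaduto} have this form, with $v=2$ and $G=1$.
\end{remark}

\section{Open Questions and Future Directions}\label{sec:open}

\begin{enumerate}
\item Can an invariant of type (II) detect an exotic pair? A test case is its value on homotopy spheres. Exotic homotopy $4$-spheres have recently been announced; see the account in \cite{AP}. Theorem \ref{thm:introB} shows that no invariant of type (I) sees them, but our method gives no information on $5$-dimensional $3$-handles in type (II).

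\item What replaces Theorem \ref{thm:main} in characteristic $p$? The example in Section \ref{sec:charp} has moderate growth, is nonzero on $S^1\times S^3$, and vanishes on $S^2\times S^2$. We do not know whether an invariant with these three properties can be sensitive to smooth structure. Compare the expectations in \cite{CGHP}.

\item Does every TQFT with values in super vector spaces and with $Z(S^3)=k$ have a partition function of moderate growth? If so, nilpotent elements of $Z(S^3)$ are necessary for detecting exotic pairs in characteristic zero, with no growth hypothesis.

\item If a Floer functor carries an extra grading, Theorem \ref{thm:introC} determines its graded Euler characteristic at $q=1$. Which polynomial invariants of $3$-manifolds can occur?
\end{enumerate}

\end{document}
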